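# How close can the Higgs be to the superpartner of a neutrino?

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing models in which the Higgs is a sneutrino either have a cutoff near 10 TeV or give mass to the top through a second doublet. We study the sneutrino fraction $z$ of the Higgs in an arbitrary renormalizable, softly broken supersymmetric theory. We show that $z\simeq1$ is compatible with weak coupling only if the top is partly the gaugino of a vector leptoquark, and we derive sharp tree-level bounds on $z$. We then construct an $SU(4)\times SU(2)\times U(1)$ model that attains them. It has $z>0.999$, a top Yukawa coupling $y_t=g_s\sin\theta$, and accommodates the Higgs mass and all fermion masses and mixings. Its couplings remain perturbative up to $10^{15}$ GeV. The leptoquark mass also bounds the supersymmetry-breaking scale from below, which limits the Higgs decay into goldstino and neutrino in this model to the per-mille level.

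## 1 Introduction

The Higgs and lepton doublets of the Standard Model (SM) carry the same gauge charges, so supersymmetry could relate them. The neutrino then stays light if lepton number is an $R$-symmetry [1–3]. Riva, Biggio and Pomarol [4] proposed that the 125 GeV boson is itself a sneutrino, and found that up to about 10% of its decays could be into a goldstino and a neutrino.

The main obstacle is the top mass. A slepton $H$ has the hypercharge of a down-type Higgs, so the top Yukawa coupling cannot come from the superpotential. Ref. [4] takes it from the operator

$$\int d^4\theta\;\frac{X^\dagger}{M}\frac{H^\dagger QU}{\Lambda},\qquad X=\theta^2F,\tag{1}$$

which requires $\Lambda\lesssim4\pi$ TeV. Two more hard supersymmetry-breaking operators are postulated there, for the Higgs quartic and for the mass of the partner lepton. The later analysis of Ref. [5] works with the same cutoff. Related one-doublet models also rely on higher-dimensional operators [6–8]. The cutoff can be removed by adding an up-type Higgs [3,9], but the light Higgs then contains a large admixture of that field.

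The appendix of Ref. [4] suggests that Eq. (1) might instead come from a massive vector superfield, and points to the model of Cai, Cheng and Terning [10]. There the left-handed top is an $SU(5)$ gaugino and its Yukawa coupling is a gauge coupling (see also [11]). That mechanism is our starting point. The model of Ref. [10], however, has two conventional Higgs doublets, an $R$-parity, and non-renormalizable Yukawa couplings for the light fermions. Its Higgs is not a sneutrino.

In this article we show that a gaugino top is the only weakly coupled way to obtain Eq. (1) at tree level for an almost pure sneutrino. We also give a renormalizable model that does so, to our knowledge the first. It raises the range of validity of the proposal of Ref. [4] from about $10^4$ GeV to $10^{15}$ GeV, and replaces all three hard operators by gauge and superpotential couplings. The Higgs, the tau doublet and the top doublet share a single superfield, while the right-handed top lies mostly in the gauge multiplet.

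Masses and couplings are computed at tree level and at leading order in the electroweak scale. The running is computed at one loop.

## 2 The Higgs as a sneutrino in a renormalizable theory

Consider any $N=1$ gauge theory containing the SM, with canonical kinetic terms and a superpotential $W$ of degree at most three. The generators $t^a$ include the gauge couplings. The relevant terms are

$$\begin{aligned}
-\mathcal L&\supset\tfrac12W_{ij}\psi^i\psi^j+\sqrt2\,(\phi^\dagger t^a\psi)\lambda^a+m_{ai}\lambda^a\psi^i+{\rm h.c.},\\
\mathcal D^a&=\phi^\dagger t^a\phi+\sqrt2\,(m_{ai}\phi^i+{\rm c.c.}),
\end{aligned}\tag{2}$$

where $m_{ai}$ are Dirac gaugino masses [12]. Soft scalar terms and Majorana gaugino masses are arbitrary, and no $R$-symmetry is assumed in this section.

We expand around a vacuum that preserves the SM gauge group and has one light scalar doublet $H$, of hypercharge $-1/2$. Its neutral component $h$ is embedded as

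$$\phi=\langle\phi\rangle+a\,h+b\,h^*+\dots,\qquad \|a\|^2+\|b\|^2=1 .$$

Each light fermion is a unit vector with a chiral part and a gaugino part. We write $\nu=(\psi_\nu,\lambda_\nu)$ for the neutrino, $q=(\psi_q,\lambda_q)$ for $t_L$, and $u=(\psi_u,\lambda_u)$ for $t^c$. The sneutrino fraction of the Higgs is

$$z=|\psi_\nu^\dagger a|^2 .\tag{3}$$

The proposal of Ref. [4] corresponds to $z=1$.

### 2.1 What the Yukawa couplings require

*i) The top.* Let $s_u=\|\lambda_u\|$ and $s_q=\|\lambda_q\|$. These can be nonzero only if the gauge algebra contains $(3,1)_{2/3}$ or $(3,2)_{1/6}$, respectively. Define

$$g_U^2=2\sum_a|\nu^\dagger t^aq|^2,\qquad g_V^2=2\sum_a|\nu^\dagger t^au|^2 .$$

The first sum runs over the real generators spanning $(3,1)_{2/3}+$c.c., and the second over those spanning $(3,2)_{1/6}+$c.c. These are the couplings of the corresponding vector leptoquarks to the top and the neutrino, in the usual normalization $(g_U/\sqrt2)\,U_\mu\bar q\gamma^\mu l$. Then

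$$\boxed{\,|y_t|\le\sqrt z\,(s_ug_U+s_qg_V)+\sqrt{1-z}\;y_*\,}\tag{4}$$

where, with $t(\lambda)\equiv\lambda^at^a$,

$$y_*^2=\sum_i|W_{ijk}\psi_q^j\psi_u^k|^2+2\,\|t(\lambda_u)q+t(\lambda_q)u\|^2$$

contains only dimensionless couplings.

To prove this, read off from Eq. (2) the coefficient of $h^*t\,t^c$:

$$y_t=W_{ijk}b^i\psi_q^j\psi_u^k+\sqrt2\,\hat a^\dagger\big[t(\lambda_u)q+t(\lambda_q)u\big],\qquad\hat a\equiv(a,0).\tag{5}$$

Soft terms do not appear, since they contain no dimension-four vertex. Decompose $\hat a=\zeta\nu+r$ with $r\perp\nu$. Then $|\zeta|^2=z$ and $\|r\|^2+\|b\|^2=1-z$. By the Cauchy–Schwarz inequality, the term proportional to $\zeta^*$ is at most $\sqrt z(s_ug_U+s_qg_V)$ in modulus. The terms in $b$ and $r$ together are at most $\sqrt{1-z}\,y_*$. This gives Eq. (4).

Without vector leptoquarks, $y_*$ is the ordinary superpotential coupling of the top, and

$$z\le1-y_t^2/y_*^2 .\tag{6}$$

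The model of Ref. [3] saturates this bound in its decoupling limit. No enlargement of the chiral sector can do better. For $y_t=0.77$, its value at 10 TeV, $z=0.99$ needs $y_*\ge7.7$ and $z=0.999$ needs $y_*\ge24$. Conversely, $z=1$ implies $g_U+g_V\ge|y_t|$. A pure sneutrino Higgs therefore requires a vector leptoquark with a coupling of order one.

*ii) The lighter fermions.* Suppose that the gauge algebra contains a single copy of one of the two representations above, and no generator with the quantum numbers of a lepton. Let $l$ be the charged partner of $\nu$. Then

$$\boxed{\,1-z\ \ge\ \frac{|y_l|^2}{y_L^2}+\frac{|y_c|^2}{y_C^2}\,}\tag{7}$$

Here $y_L$ is the largest value of $|W_{ijk}a'^i\psi'^j\psi^k_{l^c}|$ over unit vectors $a'$ and $\psi'$ with the quantum numbers of $h$ and $l$. Similarly, $y_C$ is the largest superpotential coupling of a normalized scalar to a normalized pair of light up-type quarks.

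Indeed, $y_l=W_{ijk}a^i\psi_l^j\psi^k_{l^c}$. Let $a_-$ be the isospin partner of $a$. The tensor $W_{ijk}$ is symmetric, while the singlet of two doublets is antisymmetric, so $W_{ijk}a^ia_-^j\psi^k_{l^c}=0$. Only the part of $\psi_l$ orthogonal to $a_-$ contributes, and its squared norm is $1-z/\|a\|^2$. Hence

$$|y_l|^2\le y_L^2\,(\|a\|^2-z).$$

Now regard Eq. (5) as a $3\times3$ matrix in flavor. Its gauge part has rank at most one, because it depends on one of the two flavor indices only through a single gaugino component. The second singular value of the matrix is therefore bounded by the norm of the superpotential part, $|y_c|\le y_C\|b\|$. Adding the two inequalities gives Eq. (7).

### 2.2 A gaugino top and the scale of supersymmetry breaking

Let a massless fermion $(\psi,\lambda)$ have $\|\lambda\|=\sin\theta\ne0$. Define

$$n=\lambda/\sin\theta,\qquad E^\dagger=n^at^a,\qquad[E^\dagger,E]=d^at^a ,$$

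where the $d^a$ are real. The vector boson in the direction $n$ has mean squared mass $M^2=\|E\phi\|^2+\|E^\dagger\phi\|^2$, with all scalars now set to their vacuum expectation values (VEVs).

The goldstino decay constant $F$ receives positive contributions from the visible and hidden sectors, so that $F^2\ge\sum_i|W_i|^2+\frac12\sum_a(\mathcal D^a)^2$. We claim that

$$\boxed{\,F\ \ge\ \frac{\sin\theta}{\sqrt2\,g_*}\,M\,(M-m_D)\,}\tag{8}$$

where $m_D$ is the largest Dirac gaugino mass and $g_*=\max(\|E\|,\|d\|)$ is of the order of a gauge coupling.

Masslessness requires

$$W_{ij}\psi^j+\big[\sqrt2(\phi^\dagger t^a)_i+m_{ai}\big]\lambda^a=0 .$$

Contract this with $(E\phi)^i$. Gauge invariance gives $W_{ij}(E\phi)^i=-W_iE^i{}_j$. It also gives $n^am_{ai}(E\phi)^i=d\cdot\mathcal A$, where $\mathcal A^a\equiv m_{ai}\phi^i$. Using $2\|E\phi\|^2=M^2+d^a\phi^\dagger t^a\phi$ and taking the real part, we obtain

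$$M^2=\frac{\sqrt2}{\sin\theta}\,{\rm Re}\big[W_i(E\psi)^i\big]-d\cdot\mathcal D+\sqrt2\,d\cdot{\rm Re}\,\mathcal A .\tag{9}$$

We have $|d\cdot\mathcal A|\le m_D\|E\phi\|$. Exchanging $n$ and $n^*$ gives the same bound with $E^\dagger$. The last term of Eq. (9) is therefore at most $m_DM$. The first two terms together are at most

$$\sqrt2\,g_*\Big(\cot\theta\,\|W_i\|+\|\mathcal D\|/\sqrt2\Big)\le\frac{\sqrt2\,g_*F}{\sin\theta},$$

which proves Eq. (8). The leptoquark required by Eq. (4) cannot be made heavy without raising the scale of supersymmetry breaking.

## 3 A model with the top as an $SU(4)$ gaugino

A vector in the $(3,1)_{2/3}$ is the leptoquark of Pati and Salam [13]. We take the gauge group $SU(4)\times SU(2)_L\times U(1)_X$ (see also [14]), with

$$Y=X+T,\qquad T={\rm diag}\big(\tfrac16,\tfrac16,\tfrac16,-\tfrac12\big).$$

At the breaking scale $g_4=g_s$ and $1/g'^2=1/g_X^2+1/g_T^2$, where $g_T^2\equiv\frac32g_4^2$. The superfields are listed in Table 1. They form three Pati–Salam families plus real and vector-like representations, so all gauge anomalies cancel.

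| Superfields | $(SU(4),SU(2))_X$ | $R$ |
|---|---|---|
| $\Psi_{1,2,3}$ | $(4,2)_0$ | 0 |
| $U_{1,2,3,4}$ | $(\bar4,1)_{-1/2}$ | 2 |
| $D_{1,2,3}$ | $(\bar4,1)_{1/2}$ | 2 |
| $\Omega,\ \bar\Omega$ | $(4,1)_{1/2},\ (\bar4,1)_{-1/2}$ | 0 |
| $\bar U$ | $(4,1)_{1/2}$ | 2 |
| $L_{1,2},H_d$ and $H_u$ | $(1,2)_{-1/2}$ and $(1,2)_{1/2}$ | 0 |
| $\bar L_{1,2,3}$ and $R_d$ | $(1,2)_{1/2}$ and $(1,2)_{-1/2}$ | 2 |
| $E_{1,2}$ | $(1,1)_1$ | 2 |
| $\bar E_{1,2}$ | $(1,1)_{-1}$ | 0 |
| $A_4,\ A_2,\ A_1$ | $(15,1)_0,\ (1,3)_0,\ (1,1)_0$ | 0 |
| $S_{1,2,3,4}$ | $(1,1)_0$ | 0 |
| $N,\ \nu^c_{1,2,3}$ | $(1,1)_0$ | 2 |

*Table 1: Chiral superfields. Their fermions have charge $R-1$, and gauginos have charge $+1$. The Higgs is the scalar in the fourth color of $\Psi_3$.*

With $p=1,2$ and $i,j=1,2,3$, the superpotential is

$$\begin{aligned}
W={}&\mu\,U_3\Omega+\bar\mu\,\bar U\bar\Omega+U_4(\sqrt2\kappa A_4+\sigma_3S_3)\Omega+N\big[\lambda_N(\bar\Omega\Omega-w^2)+M_NS_4\big]\\
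&+\sigma_pS_pU_p\Omega+h_p\bar L_p\Psi_p\bar\Omega+h'_p\bar E_pD_p\Omega+\bar L_3(\mu_dH_d+\delta\,\Psi_3\bar\Omega)+\mu_uR_dH_u\\
&+Y^u_pH_u\Psi_pU_p+Y^d_{ij}H_d\Psi_iD_j+Y^e_pH_dL_pE_p+H_u(Y^\nu_{pj}L_p+Y^\nu_{3j}H_d)\nu^c_j .
\end{aligned}\tag{10}$$

Only $Y^d$ and $Y^\nu$ are complex. The soft terms are scalar masses, a term $BH_uH_d$, and Dirac masses $m_4,m_2,m_1$ pairing the gauginos with the $A_a$. The massive doublets are those of $R$-symmetric supersymmetry [15], and the use of vector-like leptons to lower the $SU(4)$ scale follows Ref. [16].

The model conserves the number of quartets $n_4$. The vacuum below leaves baryon number $n_B=n_4/4+T/2$ and lepton number $-R-3n_B$ unbroken. These forbid proton decay and Majorana neutrino masses.

### 3.1 The vacuum and the Higgs mass

The fourth components of $\Omega$ and $\bar\Omega$ take VEVs $f$ and $\bar f>f$. Let $m_{A_a}$ be the soft mass of $A_a$, and define

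$$\Delta=\bar f^2-f^2,\qquad\eta_a=\frac{m_{A_a}^2}{m_{A_a}^2+4m_a^2},\qquad x=\frac{g_4m_4\Delta}{m_{A_4}^2+4m_4^2}.$$

In the Appendix we give soft masses for which this is the global minimum of the potential, and $H$ is the only light scalar. The $D$-term and the adjoint VEV are

$$\langle\mathcal D^{15}\rangle=\sqrt{3/8}\;\eta_4g_4\Delta,\qquad\sqrt2\,\big\langle(A_4)^4{}_4-(A_4)^1{}_1\big\rangle=x .$$

The leptoquark and the left-handed stop and sbottom have masses

$$M_U^2=g_4^2\Big[\tfrac12(f^2+\bar f^2)+x^2\Big],\qquad m_Q^2=\tfrac12\eta_4g_4^2\Delta .\tag{11}$$

The $D$-term is essential here. It keeps these squarks heavy although they share a soft mass with the Higgs.

The Higgs quartic, $V\supset\lambda_H|H|^4$, receives a non-decoupling $D$-term of the type found in Ref. [17]. The Appendix gives

$$\lambda_H=\frac18\left[\eta_2g^2+\left(\frac1{\eta_4g_T^2}+\frac1{\eta_1g_X^2+K}\right)^{-1}\right].\tag{12}$$

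The parameter $K>0$ is defined in Eq. (20) and can be varied without changing the fermion spectrum. Equation (12) covers the range $0<\lambda_H<(g^2+g_T^2)/8\simeq0.22$. This includes the value $\lambda_H\simeq0.07$ that corresponds to $m_h=125$ GeV at 10 TeV.

### 3.2 Fermion masses

*i) The top.* Write the off-diagonal gauginos as $\lambda^c{}_4=\lambda_+/\sqrt2$ and $\lambda^4{}_c=\lambda_-/\sqrt2$, where $c$ is a color index. Define $\psi_\pm$ in the same way for the fermions of $A_4$. The field $\lambda_-$ has the quantum numbers of $t^c$, and the gauge interaction of $\Psi_3$ contains $g_4H^\dagger q\,\lambda_-$.

The $R$-symmetry splits the masses of the charge-$2/3$ singlets into two blocks:

$$-\mathcal L=(\lambda_-,U_3,U_4)\begin{pmatrix}g_4f&m_4+g_4x\\ \mu&0\\-\kappa x&\kappa f\end{pmatrix}\begin{pmatrix}\psi_\Omega\\ \psi_+\end{pmatrix}+(\lambda_+,\bar U)\begin{pmatrix}-g_4\bar f&m_4-g_4x\\ \bar\mu&0\end{pmatrix}\begin{pmatrix}\psi_{\bar\Omega}\\ \psi_-\end{pmatrix}+{\rm h.c.}$$

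The second block is non-singular for $m_4\ne g_4x$. The first has rank two and leaves exactly one massless state, $t^c$. Its gaugino component $\sin\theta$ determines the top Yukawa coupling:

$$y_t=g_s\sin\theta,\qquad\cot^2\theta=\left(\frac{m_4+g_4x}{\kappa f}\right)^2+\left(\frac{g_4f^2+x(m_4+g_4x)}{\mu f}\right)^2 .\tag{13}$$

For $\delta=0$ the Higgs is exactly a sneutrino, and Eq. (4) is an equality. The observed top mass requires $\sin\theta\simeq0.81$.

*ii) The heavy states.* The octet and weak-triplet gauginos have masses $m_4$ and $m_2$. The couplings $h_p$ and $h'_p$ make the fourth components of $\Psi_{1,2}$ and $D_{1,2}$ heavy. The terms $\mu_d$ and $\mu_u$ do the same for the extra doublets.

Apart from the $\nu^c_j$, there are eight SM-singlet fermions of each $R$-charge. Order them as

$$(U_3,\bar U,\lambda_{15},\lambda_X,U_4,N,U_1,U_2)\quad\text{and}\quad(\Omega,\bar\Omega,A_4^{15},A_1,S_3,S_4,S_1,S_2).$$

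Their mass matrix is triangular, with diagonal $(\mu,\bar\mu,m_4,m_1,\sigma_3f,M_N,\sigma_1f,\sigma_2f)$, so all of them are massive. The light fermions are precisely the three SM families and the three $\nu^c_j$. The electron and muon lie in $L_p$ and $E_p$. The tau lies in $\Psi_3$ and $D_3$.

*iii) The light families.* These get their masses from the small coupling $\delta$. Let $\ell$ be the fourth component of $\Psi_3$. The doublet potential is

$$V=|\mu_dH_d+\delta\bar f\,\tilde\ell|^2+m_0^2|\tilde\ell|^2+m_d^2|H_d|^2+m_u^2|H_u|^2+(BH_uH_d+{\rm h.c.}),$$

where the masses include the $D$-term shifts and $m_u^2$ also includes $\mu_u^2$. We choose $m_0^2$ so that one doublet is light.

Work to first order in $\alpha=\delta\bar f/\mu_d$. The light lepton has a component $-\alpha$ along $H_d$. The light scalar has a component $-\epsilon_d$ along $H_d$, and one of size $\epsilon_u$ along $H_u^\dagger$, where

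$$\epsilon_d=\frac{\alpha\,\mu_d^2}{\mu_d^2+\hat m^2},\qquad\epsilon_u=\frac{|B|}{m_u^2}\,\epsilon_d,\qquad\hat m^2\equiv m_d^2-\frac{B^2}{m_u^2}.$$

Up to signs, the SM Yukawa couplings are

$$y_{u,c}=\epsilon_uY^u_{1,2},\qquad y^{\rm down}_{ij}=\epsilon_dY^d_{ij},\qquad y_{e,\mu}=\epsilon_dY^e_{1,2},\qquad y_\tau=(\alpha-\epsilon_d)Y^d_{33}.$$

The difference in $y_\tau$ comes from the antisymmetric contraction of $H_d$ with $\ell$. The neutrinos have Dirac couplings $\epsilon_uY^\nu_{pj}$ and $\alpha\epsilon_uY^\nu_{3j}$.

The matrices $Y^d$ and $Y^\nu$ are arbitrary, and $y_\tau/y_b\simeq\hat m^2/\mu_d^2$ is a free parameter. All masses and both mixing matrices can therefore be reproduced.

To second order in the small mixings, Eq. (3) gives

$$1-z=(\alpha-\epsilon_d)^2+\epsilon_u^2=\left|\frac{y_\tau}{Y^d_{33}}\right|^2+\left|\frac{y_c}{Y^u_2}\right|^2 .\tag{14}$$

In this model $y_C=Y^u_2$ and $y_L=|Y^d_{33}/V_{tb}|$. Equation (7) is thus saturated, up to the departure of $|V_{tb}|$ from one.

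### 3.3 An example and its range of validity

We use the following rounded SM values at 10 TeV (see [18] for the running):

$$(\alpha_s^{-1},\alpha_2^{-1},\alpha_Y^{-1})=(13.9,\,32.0,\,93.3),\qquad(y_t,y_b,y_\tau,y_c)=(0.77,\,0.012,\,0.010,\,0.003).$$

They imply $g_4=0.95$ and $\alpha_X^{-1}=84.0$. With masses in TeV, take

$$f=10,\quad\bar f=12,\quad m_a=4,\quad m_{A_a}=16,\quad\mu=\bar\mu=24,\quad\kappa=0.75,\quad|Y^d_{33}|=Y^u_2=0.45 .$$

Take also $m=4.3$ TeV and $\tilde\lambda=0.1$ for the two parameters of Eq. (20). Then $\eta_a=0.8$, $x=0.52$ TeV and $K=0.20$, and Eqs. (11)–(14) give

$$y_t=0.77,\qquad\lambda_H=0.070,\qquad1-z\simeq5\times10^{-4},\qquad M_U=10.5\ {\rm TeV},\qquad m_Q=4.0\ {\rm TeV}.$$

The one-loop gauge coefficients, defined by $d\alpha^{-1}/d\ln E=-b/2\pi$, follow from Table 1:

$$b_4=-12+4+3+5=0,\qquad b_2=-6+2+10=6,\qquad b_X=10+4+4=18 .$$

At $10^{15}$ GeV we find $(\alpha_4^{-1},\alpha_2^{-1},\alpha_X^{-1})=(13.9,\,7.8,\,11.4)$. Since $b_4$ vanishes, one may worry about the next order. The pure $SU(4)$ two-loop coefficient is 124, and it lowers $\alpha_4^{-1}$ only to 10.7.

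The superpotential couplings also stay small. Let each of the six tensors

$$\sigma,\quad\lambda_N,\quad(h,\delta),\quad h',\quad Y^u,\quad Y^d$$

have Euclidean norm at most $y_0=g_4/2$, and let $\kappa\le0.8\,g_4$. The example is compatible with both conditions. We neglect the tiny $Y^\nu$ and drop the electroweak terms, which only slow the growth. The anomalous dimensions, in units of $1/16\pi^2$, then satisfy

$$\gamma_{\rm quartet}\le3y_0^2+\tfrac{15}4(\kappa^2-g_4^2),\qquad\gamma_{SU(4)\ \rm singlet}\le4y_0^2+\|Y^e\|^2,\qquad\gamma_{A_4}=\kappa^2-8g_4^2 .$$

Each of the six tensors couples one singlet to two quartets. The logarithmic derivative of its norm is therefore at most

$$10y_0^2+\tfrac{15}2(\kappa^2-g_4^2)+\|Y^e\|^2\le-0.2\,g_4^2+\|Y^e\|^2 .$$

That of $\kappa$ is at most $\frac{17}2\kappa^2+6y_0^2-\frac{31}2g_4^2<0$. That of $\|Y^e\|$ is at most $g_4^2+4\|Y^e\|^2$, so $\|Y^e\|\simeq0.02$ grows by less than a factor 1.3 up to $10^{15}$ GeV. The first bound thus stays negative, and the couplings never leave the stated region.

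## 4 Phenomenological Implications

### 4.1 The 125 GeV Higgs

The goldstino $\tilde G$ couples the Higgs to its superpartner, whose overlap with the neutrino is $\sqrt z$. The width of Refs. [4,19] is therefore multiplied by $z$:

$$\Gamma(h\to\tilde G\nu)=\frac{z\,m_h^5}{16\pi F^2}\simeq0.15\,z\left(\frac{1\ {\rm TeV}^2}{F}\right)^2\Gamma_h^{\rm SM}.\tag{15}$$

In Ref. [4], $F$ is an independent parameter. In a renormalizable theory with a gaugino top it obeys Eq. (8), and in our model this bound can be sharpened. The definitions of section 3.1 give

$$M_U^2/g_4=g_4(f^2+x^2)+2m_4x+\sqrt{2/3}\,\langle\mathcal D^{15}\rangle .$$

By Eq. (13), the first two terms add up to at most $2\mu f\cot\theta$. Since $\mu f$ is the $F$-term of $U_3$, we have $F^2\ge\mu^2f^2+\langle\mathcal D^{15}\rangle^2/2$. The Cauchy–Schwarz inequality then gives

$$F\ge\frac{M_U^2}{g_4\sqrt{4\cot^2\theta+4/3}}\simeq0.57\,M_U^2,\qquad{\rm BR}(h\to\tilde G\nu)\lesssim2\times10^{-3}\left(\frac{4\ {\rm TeV}}{M_U}\right)^4 .\tag{16}$$

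A branching ratio of 10% would need $M_U\lesssim1.5$ TeV. Such a light leptoquark is disfavored, because the Higgs couples to the $Z'$ of the broken $U(1)$. With $v=174$ GeV, $Z$–$Z'$ mixing gives

$$\Delta\rho=\left(1-\frac{g'^2}{g_T^2}\right)^2\frac{v^2}{f^2+\bar f^2}\gtrsim7\times10^{-4}\left(\frac{4\ {\rm TeV}}{M_U}\right)^2 .\tag{17}$$

Requiring $\Delta\rho\lesssim7\times10^{-4}$ gives $M_U\gtrsim4$ TeV. This is an estimate and does not replace a full electroweak fit. In the example of section 3.3, $\Delta\rho\simeq10^{-4}$.

### 4.2 Top partners

The main superpartner of $t_R$ has spin one. It couples with strength $g_s$ to $t\nu_\tau$ and $b\tau$, and has no coupling to electrons or muons. The tree-level $K_L\to\mu e$ amplitude, which normally forces the $SU(4)$ scale above $10^3$ TeV, is therefore absent.

The spectrum is ordered. From Eq. (11), and from Eq. (13) with $\kappa\le0.8g_4$,

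$$m_Q<M_U,\qquad m_{\tilde g}=m_4<\kappa f\cot\theta<0.6\,M_U .\tag{18}$$

The left-handed stop and sbottom and the Dirac gluino must all be lighter than the leptoquark. A discovery of the leptoquark without these states would rule out this construction.

## 5 Conclusions

A Higgs that is almost purely a sneutrino does not require a low cutoff. It requires a top quark that is partly the gaugino of a vector leptoquark. Equations (4) and (7) make this quantitative for general renormalizable theories, and the model of section 3 shows that both bounds can be attained. That model has $z>0.999$ and remains perturbative eleven orders of magnitude beyond the cutoff of Refs. [4,5]. It also ties the invisible Higgs width to the leptoquark mass.

There is a price. The extra doublets that Ref. [4] avoided reappear as heavy states, as Eq. (7) demands for tree-level charm and tau masses. The electroweak scale is free of quadratic divergences, but it is tuned at about the $10^{-3}$ level in our example. We have taken the soft terms as inputs, so the running does not include any messenger sector. We have also not studied loop-induced flavor violation or the breaking of the $R$-symmetry by gravity, for which see Refs. [3,5].

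## Appendix: The vacuum and the Higgs quartic

Set $\delta=0$ at first. The potential is gauge invariant, so we can take $\bar\Omega=(0,0,0,\bar\omega)$. Let $\omega$ be the fourth component of $\Omega$. Introduce the constants

$$\bar{\mathcal D}^{15}=\sqrt{3/8}\,\eta_4g_4\Delta,\qquad\bar{\mathcal D}^X=-\tfrac12\eta_1g_X\Delta,$$

with all other $\bar{\mathcal D}^a$ zero, and write

$$\tfrac12\mathcal D^2=\tfrac12(\mathcal D-\bar{\mathcal D})^2+\bar{\mathcal D}\cdot\mathcal D-\tfrac12\bar{\mathcal D}^2 .$$

The middle term has two effects. It shifts the squared mass of each scalar component by $\frac12\Delta(\eta_4g_T^2T-\eta_1g_X^2X)$. It also displaces the adjoints to $\sqrt2\langle A^a\rangle=-2m_a\bar{\mathcal D}^a/m_{A_a}^2$.

Let $\tilde m^2$ denote the shifted soft masses, including $\mu^2$ and $\bar\mu^2$ in the case of $\Omega$ and $\bar\Omega$. We choose the parameters as follows.

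*i)* We set $\tilde m_H^2=0$. The colored components of $\Psi_3$ then have $\tilde m^2=\eta_4g_T^2\Delta/3=m_Q^2>0$.

*ii)* We set $\tilde m_\omega^2=m^2\bar f/f$ and $\tilde m_{\bar\omega}^2=m^2f/\bar f$, with $m^2>0$ arbitrary. The colored components of $\Omega$ then have $\tilde m^2=\tilde m_\omega^2+m_Q^2>0$.

*iii)* We set $w^2=f\bar f+m^2/\tilde\lambda^2$. Here $\tilde\lambda^2=\lambda_N^2m_S^2/(m_S^2+M_N^2)$, and $m_S$ is the soft mass of $S_4$.

*iv)* The field $S_3$ has no soft mass. The shifted mass matrix of all remaining scalars, including the $B$-term, is positive definite.

Completing squares, we obtain the identity

$$\begin{aligned}
V-V_0={}&\tfrac12\sum_a(\mathcal D^a-\bar{\mathcal D}^a)^2+{\sum_i}'|W_i|^2+(\chi-\langle\chi\rangle)^\dagger\tilde m^2(\chi-\langle\chi\rangle)\\
&+(m_S^2+M_N^2)\left|S_4+\frac{\lambda_NM_N(\omega\bar\omega-w^2)}{m_S^2+M_N^2}\right|^2\\
&+m^2\left|\sqrt{\bar f/f}\;\omega-\sqrt{f/\bar f}\;\bar\omega^*\right|^2+\tilde\lambda^2\,|\omega\bar\omega-f\bar f|^2 .
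\end{aligned}\tag{19}$$

Here $V_0$ is a constant and the primed sum omits $U_3$, $\bar U$ and $N$. The vector $\chi$ collects all scalars other than $H,\omega,\bar\omega,S_3,S_4$, with $H_u$ conjugated.

Every term of Eq. (19) is non-negative. All of them vanish at $\omega=f$, $\bar\omega=\bar f$, $\chi=\langle\chi\rangle$ and $H=0$, with $S_3$ fixed by $W_{U_4}=0$ and $S_4$ by its own square. This point is therefore a global minimum.

Conversely, the vanishing of Eq. (19) fixes $\chi$, $\omega$, $\bar\omega$, $S_3$ and $S_4$ up to a gauge transformation, and the $SU(2)$ $D$-term then forces $H=0$. The same squares give positive masses to all physical scalars except $H$.

Away from this minimum, Eq. (19) is bounded below by a positive multiple of $1+|H|^2$, in units of $f$. This remains true if we discard the $F$-terms that depend on $\delta$. A small $\delta$ and a small negative $\tilde m_H^2$, which breaks the electroweak symmetry, therefore displace the global minimum only slightly.

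To find the quartic, we minimize Eq. (19) at fixed small $H$. The fields $S_3$ and $S_4$ keep their squares at zero. Eliminating each adjoint multiplies the corresponding $D$-term square by $\eta_a$.

Write $\omega=f(1+\xi)$ and $\bar\omega=\bar f(1+\bar\xi)$. To quadratic order, the last line of Eq. (19) is

$$m^2f\bar f\,(\bar\xi-\xi)^2+\tilde\lambda^2f^2\bar f^2(\bar\xi+\xi)^2 .$$

The $D$-terms depend on these fields only through the variation of $\bar\omega^2-\omega^2$, which is $s=(f^2+\bar f^2)(\bar\xi-\xi)+\Delta(\bar\xi+\xi)$. At fixed $s$, the minimum of the expression above is $Ks^2/8$, with

$$\frac8K=\frac{(f^2+\bar f^2)^2}{m^2f\bar f}+\frac{\Delta^2}{\tilde\lambda^2f^2\bar f^2}.\tag{20}$$

We are left with

$$8(V-V_0)=\eta_2g^2|H|^4+\eta_4g_T^2\,(s-|H|^2)^2+(\eta_1g_X^2+K)\,s^2 .$$

Minimizing over $s$ gives Eq. (12), up to corrections of order $\delta^2$.
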